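# Stable Vortices of Every Charge in Polariton Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex that carries several quanta of circulation is expected to split in a large condensate. Simulations indicate that an annular pump can prevent this in a condensate of exciton-polaritons. The effect has been attributed to an inward flux of particles, and is thought to be limited in charge by a Kelvin-Helmholtz instability. Here we prove stability for every charge $\ell\ge2$, using an annular pump that follows the density of the vortex. With a saturated reservoir, no mode grows if the loss rate $\gamma$ and the chemical potential $\mu$ satisfy $\gamma\ge5\mu/\ell$. This condition is independent of the size of the condensate, and weakens as the charge increases. In a disc with a reflecting rim we deduce nonlinear stability for the coupled condensate and reservoir equations, at strong saturation, weak energy relaxation and weak reservoir repulsion. These states carry no radial flux, and their charge can exceed the Kelvin-Helmholtz limit by any factor.

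---

Circulation in a Bose-Einstein condensate comes in whole quanta, but these quanta are reluctant to share a core. Doubly charged vortices imprinted on atomic condensates are seen to split [1]. In a small trap the discreteness of the phonon spectrum leaves windows of dynamical stability [2]. Computations show that these windows close as the system grows, and that the instability survives in an unbounded fluid [3,4].

A condensate of exciton-polaritons offers a way around this, because it continually loses particles and is refilled from an optically pumped reservoir [5]. Ma and Schumacher found stable vortices of higher charge in simulations with ring-shaped pumps [6]. Alperin and Berloff found numerically that such vortices can form spontaneously and persist on a dense background [7]. They ascribed this to the flux from the pump towards the centre, and argued that a Kelvin-Helmholtz instability caps the charge once the rotation at the edge becomes sonic. Later analytical work has used a two-mode truncation, valid for weak interactions [8], or a WKB treatment of a localized drain [9]. The latter showed that a converging flow can suppress splitting and yet excite other instabilities. A multiply charged vortex can also be held by a resonant laser, which imposes its phase [10]. We know of no proof that a strongly nonlinear, multiply charged vortex is stable under incoherent pumping.

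In this article we give such a proof for the equations of Ref. [7], with a pump matched to the vortex. It covers every charge and every ratio of condensate radius to core radius, and it involves no truncation of modes. The stabilizing agent is the combination of loss and saturated gain, and no flux is needed.

The condensate wavefunction $\psi$ and the reservoir density $N$ obey, in the dimensionless form of Ref. [7],

$$i\partial_t\psi=-(1-i\eta N)\nabla^2\psi+|\psi|^2\psi+gN\psi+i(N-\gamma)\psi,\tag{1}$$

$$\partial_tN=P-(b_0+b_1|\psi|^2)N.\tag{2}$$

Here $P$ is the pump, $\eta$ the energy relaxation and $g$ the repulsion by the reservoir. The constants $b_0$ and $b_1$ describe the decay and depletion of the reservoir. We work in a disc of radius $R$ with a reflecting rim, $\partial_r\psi=0$ at $r=R$.

Let $\Psi=A(r)e^{i\ell\theta}$, with density $\rho=A^2$, be the vortex of the conservative equation:

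$$A''+\frac{A'}{r}=\Big(\frac{\ell^2}{r^2}+\rho-\mu\Big)A,\qquad A'(R)=0.\tag{3}$$

Let $j_\ell$ be the first positive zero of the derivative of the Bessel function of order $\ell$. Minimizing the energy of Eq. (3) gives a solution that is positive on $(0,R]$ whenever

$$\mu R^2>j_\ell^2 .\tag{4}$$

We also allow $R=\infty$. There is then an increasing solution with $\mu-\rho=O(r^{-2})$ and $A'=O(r^{-3})$ at infinity [11].

For $\eta=g=0$, the pump $P=\gamma(b_0+b_1\rho)$ makes $\psi=\Psi e^{-i\mu t}$, $N=\gamma$ an exact steady state. For large $b_1$ this pump is an annulus that extends to the rim, with a dark centre the size of the core.

In the saturated limit $b_1\to\infty$, a small change of density changes the reservoir by $\delta N=-\gamma\,\delta\rho/\rho$. Let $U$ and $V$ be the amplitudes of $\delta\psi$ and $\delta\bar\psi$ in a perturbation proportional to $e^{\lambda t}$, with the factor $e^{-i\mu t}$ removed. With $H=-\nabla^2+2\rho-\mu$, they satisfy

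$$\begin{aligned}(\lambda+\gamma)U&=-iHU-(\gamma+i\rho)e^{2i\ell\theta}V,\\(\lambda+\gamma)V&=iHV-(\gamma-i\rho)e^{-2i\ell\theta}U.\end{aligned}\tag{5}$$

**Theorem 1.** *Let $\ell\ge2$, let Eq. (4) hold, and suppose that*

$$\gamma\ge5\mu/\ell.\tag{6}$$

*In the disc, the only eigenvalue of Eq. (5) with $\operatorname{Re}\lambda\ge0$ is $\lambda=0$. It corresponds to a global phase shift and is algebraically simple. In the plane there is no square-integrable mode with $\operatorname{Re}\lambda\ge0$.*

**Theorem 2.** *Fix $\ell,\mu,\gamma$ and $R<\infty$ as in Theorem 1, and fix $b_0>0$. There is an $\epsilon>0$ with the following property. For $0<\eta<\epsilon$, $0\le g<\epsilon$ and $b_1$ above a threshold $b_*(\eta)$, some positive radial pump gives Eqs. (1-2) a steady state $(\Psi_*e^{-i\mu t},N_*)$. Here $\Psi_*=A_*(r)e^{i\ell\theta}$ with $A_*>0$ for $r>0$, and $(A_*,N_*)=(A,\gamma)+O(\eta+g)$.*

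*This state is nonlinearly stable. Initial data that satisfy the boundary condition and are close enough to it in $C^2\times C^0$ give global solutions that remain uniformly close to it. For some phase $\chi$ and some $\kappa>0$,*

$$\|\psi e^{i\mu t}-e^{i\chi}\Psi_*\|_\infty+\|N-N_*\|_\infty\le Ce^{-\kappa t}.\tag{7}$$

Small $g$ and large $b_1$ both correspond to efficient stimulated scattering. Their product is set by the ratio of the two interaction constants, and may be kept at any prescribed value.

*Structure of the vortex.* The proof rests on two inequalities for the profile that are uniform in $\ell$ and $R$. Define

$$q=\frac{rA'}{A},\qquad y=-\frac{q'}{r},\qquad Z=\frac{\ell^2-q^2}{r^2},\qquad W=Z-qy,\qquad F=2Z+y.$$

Equation (3) becomes $Z+y=\mu-\rho$, and $r\rho'=2q\rho$. Differentiating gives

$$rZ'=-2W,\qquad ry'=2(W-q\rho),\qquad rF'=-2(W+q\rho),\tag{8}$$

$$rW'+2(1+q)W=r^2y^2+2q^2\rho.\tag{9}$$

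At the origin $A\propto r^\ell[1-\mu r^2/(4\ell+4)+\dots]$. Hence $q(0)=\ell$, $y(0)=\mu/(\ell+1)$, $Z(0)=\mu\ell/(\ell+1)$ and $W=O(r^2)$. At the rim, or at infinity, $q$ vanishes.

**Lemma 1.** *On $(0,R)$ the functions $q$, $y$, $Z$ and $W$ are positive, and*

$$|F'|\le\frac{8\mu}{\ell}\sqrt Z.\tag{10}$$

*Proof.* Write Eq. (3) as $(rA')'=rQA$, with $Q=\ell^2/r^2+\rho-\mu$. If $A'$ first vanishes at some $r_1<R$, then $Q(r_1)\le0$ and $Q'(r_1)<0$. Beyond $r_1$, negative $Q$ forces $A'<0$, which in turn keeps $Q$ decreasing. So $A'$ stays negative up to the rim, which is impossible. Thus $q>0$.

Next put $G=\mu-(1+q)\rho$. Then

$$(r^2\rho y)'=2r\rho G,\qquad rG'=\rho\,[r^2y-2q(1+q)].\tag{11}$$

If $y$ first vanishes at some $r_1<R$, then $G(r_1)\le0$ and $G'(r_1)<0$. By Eq. (11), both $y$ and $G$ stay negative beyond $r_1$. So $q$ increases and cannot vanish at the rim. Thus $y>0$, and hence $q<\ell$ and $Z>0$.

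Equation (9) says that $(r^2\rho W)'>0$, so $W>0$. It follows that $qy<Z\le\mu\ell/(\ell+1)$.

Let $s=r\sqrt Z/\ell=(1-q^2/\ell^2)^{1/2}$, which increases from $0$ to $1$. We claim that

$$q\rho\le2\mu s,\qquad W\le2\mu s.\tag{12}$$

Together with Eq. (8), these two bounds give Eq. (10).

The ratio $q\rho/s$ vanishes at both ends of the interval. Since $rs'/s=qy/Z$, its logarithmic derivative is $2q(1-\zeta)/r$, where $\zeta=\ell^2y/(2q^2Z)$. At its maximum, therefore, $\zeta=1$ and $\zeta'\ge0$. By Eq. (8), these conditions give

$$q\rho\le W+\frac{r^2y^2}{q}+\frac{Wy}{Z}=(3-2s^2)W+2s^2qy.$$

Since $W+qy=Z$, we obtain $q\rho/s\le Z\max\{3/s-2s,\;2s\}$ at that point.

There we also have $2q^3/\ell^2=qy/Z<1$, so $s^2>1-(2\ell)^{-2/3}$. For $\ell\ge3$ this gives $s^2>0.69$ and $3/s-2s<2$. For $\ell=2$ it gives $s^2>0.6$ and $3/s-2s<2.4$, while $Z\le2\mu/3$. The first bound in Eq. (12) follows.

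The second bound is immediate where $s\ge1/2$, because $W<\mu$. The ratio $W/s$ vanishes at the origin, so it remains to consider a maximum of it at which $s<1/2$. There $W'\ge0$, and

$$r^2y^2\le\frac{r^2Z^2}{q^2}=\frac{Zs^2}{1-s^2}\le\mu s.$$

Equation (9) and the first bound now give $2(1+q)W\le(1+4q)\mu s$, which is enough. ∎

The second inequality concerns a weight adapted to the phase mode. We obtain it by the classical method of maximizing an auxiliary function of the gradient [12].

**Lemma 2.** *Let $B=(1+2q)/r$. There is a bounded positive function $w$, regular at the origin and with $w'(R)=0$, such that*

$$w''+Bw'=2\rho w-1,\qquad w'^2\le\tfrac27\,w.\tag{13}$$

*Proof.* By the first of Eqs. (11), $w_0=(1+q)/(2\mu)$ solves the differential equation, and $w_0'=-ry/(2\mu)\le0$. In the plane we take $w=w_0$. In the disc we add a nonnegative multiple of the regular homogeneous solution, which is positive and increasing, so that $w'(R)=0$.

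In both cases $h=-w'$ vanishes at both ends, and

$$q\le2\mu w,\qquad 2\mu h\le ry.\tag{14}$$

The equation for $w$ and its derivative read

$$h'+Bh=1-2\rho w,\qquad -h''-Bh'+\Big(2\rho+2y+\frac Br\Big)h=\frac{4q\rho w}{r}.\tag{15}$$

The second equation excludes a negative minimum of $h$, so $h\ge0$.

Let $\phi=h^2/w$, for which $\phi'=(h/w)(2h'+\phi)$. At a positive maximum of $\phi$ we have $h'=-\phi/2$ and $h''\le0$. Put $X=2\rho w$ and $Y=Bh$ there. The first of Eqs. (15) gives $X+Y=1+\phi/2$. The second, with Eq. (14), gives $(2\rho+4\mu h/r)h\le4q\rho w/r$. Dividing by the right-hand side,

$$1\ge\phi\Big(\frac{r}{2qh}+\frac{\mu}{q\rho}\Big)\ge\phi\Big(\frac1Y+\frac1X\Big)\ge\frac{4\phi}{1+\phi/2}.$$

Hence $\phi\le2/7$. ∎

*Excitations of the vortex.* We now prove Theorem 1. Equation (5) is a Hamiltonian eigenvalue problem shifted by $\gamma$, as in the pairing rule for uniformly damped systems [13]. A mode with $\operatorname{Re}\lambda\ne-\gamma$ must therefore have zero norm and zero energy, as is familiar for unstable Bogoliubov modes [14]. The balance of the norm was also used for drains in Ref. [9]. We show that under Eq. (6) these conditions are incompatible with growth.

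Separate the angle by writing $U=u(r)e^{i(m+\ell)\theta}$ and $V=v(r)e^{i(m-\ell)\theta}$. Then

$$\begin{aligned}(\lambda+\gamma)u&=-iH_+u-(\gamma+i\rho)v,\\(\lambda+\gamma)v&=iH_-v-(\gamma-i\rho)u,\end{aligned}\tag{16}$$

where $H_\pm=-\partial_r^2-r^{-1}\partial_r+(\ell\pm m)^2/r^2+2\rho-\mu$. Suppose that $\sigma=\operatorname{Re}\lambda+\gamma\ge\gamma$.

By elliptic regularity, $U$ and $V$ are $C^1$, and in the plane they belong to $H^2$. This justifies the integrations by parts below, in which $\int$ means $\int_0^R(\cdot)\,r\,dr$. Introduce

$$\alpha=\frac{u+v}{\sqrt2},\qquad\beta=\frac{u-v}{i\sqrt2},\qquad n=|u|^2+|v|^2,\qquad\Pi=\operatorname{Re}\bar\alpha\beta .$$

Then $n=|\alpha|^2+|\beta|^2$ and $\bar uv=\frac12(|\alpha|^2-|\beta|^2)-i\Pi$.

Multiply Eqs. (16) by $\bar u$ and $\bar v$ respectively. The difference and the sum of the real parts are

$$\sigma(|u|^2-|v|^2)=-\frac{(rJ)'}{r},\qquad J=\operatorname{Im}(\bar uu'+\bar vv'),\tag{17}$$

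$$(\sigma+\gamma)|\alpha|^2+(\sigma-\gamma)|\beta|^2+2\rho\Pi=-\frac{(rK)'}{r},\qquad K=\operatorname{Re}(\bar\alpha\beta'-\bar\beta\alpha').\tag{18}$$

Equation (17) gives $\int|u|^2=\int|v|^2$. So $\operatorname{Im}\lambda$ drops out of the difference of the integrated imaginary parts, which reads

$$\int\big[\bar u(H_+-\rho)u+\bar v(H_--\rho)v+2\rho|\alpha|^2\big]=2\gamma\int\Pi.\tag{19}$$

The operators $H_\pm-\rho$ need not be positive, since the core supports modes of negative energy. To isolate the negative part, put $\tau=m/\ell$ and

$$D_\pm=\partial_r-(1\pm\tau)\frac qr,\qquad\mathcal E=|D_+u|^2+|D_-v|^2.$$

For $f=u$ with the upper sign, or $f=v$ with the lower sign, completing the square gives

$$\int\bar f(H_\pm-\rho)f=\int\Big\{|D_\pm f|^2+\big[(1\pm\tau)^2Z+(1\pm\tau)y+\rho-\mu\big]|f|^2\Big\}.$$

The boundary term $(1\pm\tau)q|f|^2$ vanishes at the rim because $q=0$ there. It vanishes at the origin because $f(0)\ne0$ requires $1\pm\tau=0$.

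Since $\mu-\rho=Z+y$, the square bracket equals $\tau^2Z\pm\tau F$. Thus Eq. (19) becomes

$$\int\big[\mathcal E+\tau^2Zn+2\rho|\alpha|^2\big]=-\tau\int F\,(|u|^2-|v|^2)+2\gamma\int\Pi.\tag{20}$$

We bound the two terms on the right in turn. By Eq. (17), the first equals $-(\tau/\sigma)\int F'J$. We have $J=\operatorname{Im}(\bar uD_+u+\bar vD_-v)$, so $|J|\le\sqrt{n\mathcal E}$. Lemma 1 and Eq. (6) then give

$$\Big|\tau\int F\,(|u|^2-|v|^2)\Big|\le\frac85\int|\tau|\sqrt{Zn\mathcal E}.\tag{21}$$

For the second term, define

$$d=\frac{D_+u-D_-v}{i\sqrt2}=\beta'-\frac qr\beta+i\tau\frac qr\alpha,$$

so that $|d|^2\le\mathcal E$. The last term of $d$ does not contribute to $\operatorname{Re}\bar\alpha d$, and therefore

$$K=2\operatorname{Re}\bar\alpha d-\Pi'+\frac{2q}{r}\Pi.$$

Multiply Eq. (18) by the weight $w$ and integrate. The right-hand side becomes

$$\int w'K=\int\big[2w'\operatorname{Re}\bar\alpha d+(w''+Bw')\Pi\big].$$

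Using Eq. (13) and $\sigma\ge\gamma$, we find

$$\begin{aligned}\int\Pi&=\int\big[2w'\operatorname{Re}\bar\alpha d-(\sigma+\gamma)w|\alpha|^2-(\sigma-\gamma)w|\beta|^2\big]\\&\le\int\big[2|w'||\alpha||d|-2\gamma w|\alpha|^2\big]\le\frac1{2\gamma}\int\frac{w'^2}{w}|d|^2\le\frac1{7\gamma}\int\mathcal E.\end{aligned}\tag{22}$$

Inserting Eqs. (21) and (22) into Eq. (20) yields

$$\int\Big[\frac57\mathcal E-\frac85|\tau|\sqrt{Zn\mathcal E}+\tau^2Zn+2\rho|\alpha|^2\Big]\le0.$$

Because $(8/5)^2<4\cdot5/7$, the first three terms form a positive definite quadratic form in $\sqrt{\mathcal E}$ and $|\tau|\sqrt{Zn}$. Hence $\mathcal E$, $\tau n$ and $\alpha$ all vanish. A nonzero mode must have $m=0$ and $u=-v\propto A$. This is the phase mode, with $\lambda=0$, and it is not square integrable in the plane.

It remains to exclude a Jordan block in the disc. Let $L=H_\pm-\rho$ at $m=0$, so that $LA=0$ and $L\ge0$. For $m=0$, Eq. (16) reads

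$$\lambda\alpha=L\beta-2\gamma\alpha,\qquad\lambda\beta=-(L+2\rho)\alpha.$$

A generalized eigenvector would satisfy $L\beta=2\gamma\alpha$ and $(L+2\rho)\alpha=-A$. The first relation gives $\int A\alpha=0$. The second then gives $\int\bar\alpha(L+2\rho)\alpha=0$, so $\alpha=0$, which contradicts $A\neq0$. This proves Theorem 1. ∎

Equation (6) has a simple reading. A giant vortex has a core of radius about $\ell/\sqrt\mu$, and the flow at the edge of the core shears at a rate of order $\mu/\ell$. The vortex is stable once particles are replaced faster than this.

*Reservoir dynamics and coalescence.* We turn to Theorem 2. For small $\eta$ and $g$, define $k(\varrho)$, close to $\mu-\varrho$, by

$$k+\frac{g\gamma}{1-\eta k}=\mu-\varrho.$$

The operator $L+2\rho$ is invertible. By the implicit function theorem, $-\nabla^2\Psi_*=k(|\Psi_*|^2)\Psi_*$ therefore has a solution $\Psi_*=A_*e^{i\ell\theta}$, with $A_*$ real, within $O(\eta+g)$ of $\Psi$ in $C^2$. By continuity from $L$, the function $A_*$ is the ground state of the radial operator in this equation, so it is positive for $r>0$. With $\rho_*=A_*^2$, set

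$$N_*=\frac{\gamma}{1-\eta k(\rho_*)},\qquad P=N_*(b_0+b_1\rho_*).\tag{23}$$

Substitution shows that this is an exact steady state of Eqs. (1-2). It is independent of $b_1$, and $N_*-\gamma$ and $\nabla N_*$ are $O(\eta)$.

For $\operatorname{Re}\lambda>-b_0$, the reservoir perturbation can be eliminated from the linearized equations. This does not change the eigenvalues or their multiplicities. With $\Theta=b_1\rho_*/(\lambda+b_0+b_1\rho_*)$, which satisfies $|\Theta|\le1$, the result is

$$\begin{aligned}\lambda U={}&(i+\eta N_*)\nabla^2U+\big[N_*-\gamma-i(2\rho_*+gN_*-\mu)\big]U\\&-i\Psi_*^2V-(\gamma-igN_*)\,\Theta\,(U+e^{2i\ell\theta}V).\end{aligned}\tag{24}$$

The equation for $V$ follows by exchanging $U$ and $V$ and conjugating the coefficients, with $\lambda$ and $\Theta$ left unchanged. This elliptic system is Fredholm of index zero, so its spectrum consists of eigenvalues.

We first bound the eigenvalues with $\operatorname{Re}\lambda\ge0$. Norms are in $L^2$ of the disc unless marked, and constants do not depend on $\eta$, $g$ or $b_1$. Normalize $\|U\|^2+\|V\|^2=1$. Pairing Eq. (24) with $U$ gives

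$$\lambda\|U\|^2+\iint(i+\eta N_*)|\nabla U|^2=O\big(\eta^2\|\nabla U\|\|U\|+\|U\|\big),\tag{25}$$

and likewise for $V$ with $-i$ in place of $i$. The real parts give

$$\operatorname{Re}\lambda+\eta\big(\|\nabla U\|^2+\|\nabla V\|^2\big)\le C.$$

The imaginary parts then give $|\lambda|\le C/\eta$.

The density $\rho_*$ is bounded below away from the origin, uniformly in $g$. We may therefore choose $b_*(\eta)$ so that $\|1-\Theta\|\le\eta^2$ whenever $b_1\ge b_*(\eta)$, $|\lambda|\le C/\eta$ and $\operatorname{Re}\lambda\ge-b_0/2$.

Suppose that $\operatorname{Im}\lambda\ge0$; in the other case the roles of $U$ and $V$ are exchanged. The imaginary part of Eq. (25) gives $\|U\|\operatorname{Im}\lambda\le C$. In the real part of the identity for $V$ we now keep the damping term, and obtain

$$\frac{\eta\gamma}2\|\nabla V\|^2+\gamma\|V\|^2\le C\Big[\eta^2\|V\|_{H^1}^2+(\eta+g)\|V\|^2+\iint|1-\Theta||V|^2+\|U\|\|V\|\Big].$$

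The integral is at most $\eta^2\|V\|_{L^4}^2\le C\eta^2\|V\|^2_{H^1}$. For small $\eta$ and $g$ it follows that $\|V\|\le C\|U\|$. Thus $\|U\|$ is bounded below, and $|\lambda|\le C_1$ with $C_1$ independent of $\eta$.

The spectrum of Eq. (5) in the disc is discrete. By Theorem 1 there is a fixed contour in $\operatorname{Re}\lambda>-b_0/2$ that surrounds the half-disc $\{\operatorname{Re}\lambda\ge0,\ |\lambda|\le C_1\}$, avoids this spectrum, and encloses only the simple eigenvalue zero.

On this contour, the operators in Eqs. (24) and (5) differ by $O(\eta+g+\|1-\Theta\|)$ as maps from $H^2$ to $L^2$, because $H^2\subset L^\infty$. The operator form of Rouché's theorem [15] states that a sufficiently small analytic perturbation of an analytic Fredholm family, invertible on a contour, preserves the total multiplicity of the enclosed eigenvalues. For small $\epsilon$, Eq. (24) therefore has exactly one eigenvalue inside. By phase symmetry this eigenvalue is zero. All the remaining spectrum lies in $\operatorname{Re}\lambda<0$.

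We finish with the generalized principle of linearized stability (Theorem 2.1 of Ref. [16]). It concerns an equation $\dot z+\mathcal A(z)z=\mathcal F(z)$ on Banach spaces $X_1\subset X_0$. The maps $\mathcal A$ and $\mathcal F$, with values in $\mathcal B(X_1,X_0)$ and $X_0$, must be $C^1$ on the trace space $(X_0,X_1)_{1-1/p,p}$. At the equilibrium $z_*$ it assumes that:

- $\mathcal A(z_*)$ has maximal $L^p$ regularity;
- the nearby equilibria form a manifold tangent to the kernel of the linearization;
- zero is a semisimple eigenvalue, and the rest of the spectrum is strictly stable.

It concludes that $z_*$ is stable in the trace space, and that nearby solutions converge exponentially to an equilibrium.

We apply this to $z=(\psi e^{i\mu t},N)$ with $p=4$, $X_0=L^4\times C^0$ and $X_1=W^{2,4}\times C^0$, including the Neumann condition. We take $\mathcal A=\operatorname{diag}(-(i+\eta N)\nabla^2,0)$. The trace space embeds in $C^0\times C^0$, and the nonlinearities are polynomial. Maximal regularity holds because $\eta N_*>0$ makes the first entry of $\mathcal A$ normally elliptic [17]. Since zero is a simple eigenvalue, the nearby equilibria are exactly the circle $(e^{i\chi}\Psi_*,N_*)$. This gives Eq. (7) and proves Theorem 2. ∎

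Coalescence follows at once. Adding a small constant to $\Psi_*$ splits the core into $\ell$ unit vortices. Since $|\Psi_*|\ge cr^\ell$ for some $c>0$, Eq. (7) confines every zero of the resulting solution to $r\le Ce^{-\kappa t/\ell}$. The fragments therefore merge again exponentially fast.

The pump need not be matched exactly. Because zero is simple, the implicit function theorem, with the frequency as an extra unknown, continues the state to all uniformly close pumps. The spectral gap persists under such a change.

*Kelvin-Helmholtz limit.* In the present units, the maximum charge proposed in Ref. [7] is $\ell_c=R\sqrt{\rho/2}$. We evaluate it at the largest density, $\rho(R)$, which satisfies

$$\mu-\frac{j_\ell^2}{R^2}\le\rho(R)\le\mu-\frac{\ell^2}{R^2}.\tag{26}$$

The upper bound is $Z+y=\mu-\rho$ at the rim, where $y\ge0$. The lower bound holds because $\mu$ is the lowest eigenvalue of $-\nabla^2+\rho$ at angular momentum $\ell$.

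Now fix $\mu$, $\gamma$ and any $\delta>0$, and let $\mu R^2=(1+\delta)\ell^2$. Since $j_\ell/\ell\to1$ [18], Eqs. (4) and (6) both hold for all large $\ell$. Equation (26) then gives

$$\frac{\ell}{\ell_c}\ge\sqrt{\frac2\delta},\qquad\rho(R)R^2\ge\big(\delta-o(1)\big)\ell^2.$$

By Theorem 2, Eqs. (1-2) thus have stable vortices whose charge exceeds $\ell_c$ by any prescribed factor, in condensates many healing lengths across.

What limits the charge here is Eq. (4), and for $\eta=0$ no pump can evade it. Indeed, any steady state $\psi=f(r)e^{i\ell\theta-i\mu t}$ with $g\ge0$ and $N\ge0$ has

$$\mu\|\psi\|^2=\|\nabla\psi\|^2+\iint\big(|\psi|^2+gN\big)|\psi|^2>\frac{j_\ell^2}{R^2}\|\psi\|^2.$$

In the saturated limit, then, every charge from $\max(2,5\mu/\gamma)$ up to the largest that can exist is stable under its matched pump. This does not contradict the simulations of Ref. [7], which use a Gaussian ring without a wall. It shows that the limit seen there belongs to that configuration and is not imposed by the equations.

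In conclusion, we have proved that incoherent annular pumping can stabilize a vortex of any charge in a polariton condensate of any size, without radial flux and beyond the Kelvin-Helmholtz limit. Equation (6) is a sufficient condition, and we do not claim that its constant is sharp. For the smallest charges it requires short polariton lifetimes. The thresholds on $\eta$, $g$ and $b_1$ in Theorem 2 are not explicit and may depend on $R$. Stability under a narrow Gaussian ring, and the spontaneous formation of these states from noise, remain to be proved.

**Disclosures.** No experiments or simulations were carried out for this work.

**References**

[1] Y. Shin *et al.*, Phys. Rev. Lett. **93**, 160406 (2004).

[2] H. Pu, C. K. Law, J. H. Eberly, and N. P. Bigelow, Phys. Rev. A **59**, 1533 (1999).

[3] H. Takeuchi, M. Kobayashi, and K. Kasamatsu, J. Phys. Soc. Jpn. **87**, 023601 (2018).

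[4] L. Giacomelli and I. Carusotto, Phys. Rev. Research **2**, 033139 (2020).

[5] M. Wouters and I. Carusotto, Phys. Rev. Lett. **99**, 140402 (2007).

[6] X. Ma and S. Schumacher, Phys. Rev. Lett. **121**, 227404 (2018).

[7] S. N. Alperin and N. G. Berloff, Optica **8**, 301 (2021); arXiv:2001.10314.

[8] I. Chestnov, E. Cherotchenko, and A. Nalitov, arXiv:2311.04102.

[9] S. Patrick, arXiv:2402.04961.

[10] K. Guerrero, K. Falque, E. Giacobino, A. Bramati, and M. J. Jacquet, arXiv:2507.14539.

[11] R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré C **11**, 427 (1994); X. Chen, C. M. Elliott, and T. Qi, Proc. R. Soc. Edinburgh A **124**, 1075 (1994).

[12] R. P. Sperb, *Maximum Principles and Their Applications* (Academic Press, 1981).

[13] U. Dressler, Phys. Rev. A **38**, 2103 (1988).

[14] D. V. Skryabin, Phys. Rev. A **63**, 013602 (2000).

[15] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).

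[16] J. Prüss, G. Simonett, and R. Zacher, J. Differential Equations **246**, 3902 (2009); arXiv:0807.1539.

[17] R. Denk, M. Hieber, and J. Prüss, Mem. Amer. Math. Soc. **166**, no. 788 (2003).

[18] *NIST Digital Library of Mathematical Functions*, §10.21.
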